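\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vari}{\operatorname{var}}

\begin{document}

\title[A short proof of Bernoullicity]{A short proof of Bernoullicity for equilibrium measures on countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Daon's theorem: an equilibrium measure of a Walters potential on a transitive countable Markov shift is Bernoulli up to a period. The proof rests on one inequality, which compares the equilibrium measure with Markov chains of finite paths. The inequality shows that the measure is almost Markov, and also that it is unique. Uniqueness on the product shift gives weak mixing, and an almost Markov, weakly mixing process is weak Bernoulli. No transfer operator and no reduction to one-sided potentials is needed. The only regularity used is Bowen's bounded distortion condition.
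\end{abstract}

\maketitle

\section{Introduction}

\subsection{Countable Markov shifts}
Fix a directed graph whose set of states $S$ is finite or countable. Its (two-sided) \emph{countable Markov shift}, or CMS, is
\[
X:=\{x\in S^{\mathbb Z}: x_i\to x_{i+1}\text{ for all }i\},
\]
with the left shift $T$. We write $x_i^j:=(x_i,\dots,x_j)$, and $[a]:=\{x:x_0=a\}$ for $a\in S$.

A \emph{path} of length $|w|=n\geq1$ is a word $w=(w_0,\dots,w_n)$ with $w_i\to w_{i+1}$ for $i<n$. Its cylinder is $[w]:=\{x:x_0^n=w\}$. It is a \emph{loop at $a$} if $w_0=w_n=a$. If $u$ ends where $v$ begins, then $uv$ is the path of length $|u|+|v|$ that follows $u$ and then $v$.

The shift is \emph{topologically transitive} if there is a path from any state to any state. In that case all cylinders $[w]$ are non-empty, and the \emph{period} is the greatest common divisor of the lengths of loops. The shift is \emph{topologically mixing} if, for all $a,b\in S$, there are paths from $a$ to $b$ of every sufficiently large length.

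\subsection{Equilibrium measures}
All measures on $X$ are Borel probability measures. Let $f:X\to\mathbb R$ be Borel and bounded above, and put $f_n:=\sum_{i=0}^{n-1}f\circ T^i$. Let
\[
P(f):=\sup_\nu\Big\{h_\nu(T)+\int f\,d\nu\Big\},
\]
where $\nu$ ranges over the invariant measures for which the sum is not $\infty-\infty$. An \emph{equilibrium measure} of $f$ is a measure attaining this supremum.

\subsection{Regularity of the potential}
The \emph{first variation} of $f$ is $\vari_1f:=\sup\{|f(x)-f(y)|:x_0=y_0\}$. A continuous $f$ is \emph{Walters} if the numbers
\[
v_{n,k}:=\sup\{|f_n(x)-f_n(y)|:x_{-k}^{n+k-1}=y_{-k}^{n+k-1}\}\qquad(n,k\geq1)
\]
are finite and $\sup_nv_{n,k}\to0$ as $k\to\infty$. We only need \emph{Bowen's condition}: there is $M<\infty$ such that, for all $n\geq 1$,
\begin{equation}\label{bowen}
x_0^{n-1}=y_0^{n-1}\quad\Longrightarrow\quad|f_n(x)-f_n(y)|\leq M.
\end{equation}
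A Walters potential with $\vari_1f<\infty$ satisfies \eqref{bowen}. Indeed, choose $k$ with $\sup_nv_{n,k}\leq1$. The first $k$ and last $k$ terms of $f_n(x)-f_n(y)$ contribute at most $\vari_1f$ each. The remaining terms, if there are any, contribute at most $v_{n-2k,k}$ in total. So $M=1+2k\vari_1f$ will do.

\subsection{Bernoullicity}
A \emph{Bernoulli scheme} is the shift of a two-sided i.i.d.\ process with finitely many values (a single value is allowed). The \emph{rotation of order $p$} is the map $i\mapsto i+1$ on $\mathbb Z/p\mathbb Z$ with the uniform measure. A system is \emph{Bernoulli} if it is measure theoretically isomorphic to a Bernoulli scheme.

\subsection{Results}
We give a new proof of the following result, which is \cite[Theorem 1.1]{Daon}.

\begin{theorem}[Daon]\label{main}
Let $X$ be a topologically transitive CMS, and let $f$ be a Walters potential with $\vari_1f<\infty$ and $\sup f<\infty$. If $\mu$ is an equilibrium measure of $f$ and $h_\mu(T)<\infty$, then $(X,\mu,T)$ is isomorphic to the product of a Bernoulli scheme and a finite rotation.
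\end{theorem}

The proof works for every Borel $f$ that is bounded above and satisfies \eqref{bowen}. It also shows that $\mu$ is the only equilibrium measure, and that the order of the rotation is the period of $X$.

For finite alphabets, the theorem is due to Bowen \cite{BowB} for H\"older potentials and to Walters \cite{Wal} under Bowen's condition. For countable alphabets, Buzzi and Sarig \cite{BS} proved uniqueness under summable variations, and Sarig \cite{Sar} proved Bernoullicity for weakly H\"older potentials. Daon extended both proofs to Walters potentials. A recent preprint of Austin \cite{Aus} concerns the relation between Bernoullicity and differentiability of the pressure. We have not had access to its text, and do not use it.

The proof in \cite{Sar,Daon} first replaces $f$ by a cohomologous one-sided potential. It then identifies $\mu$ with the product of an eigenfunction and an eigenmeasure of Ruelle's operator. This needs the generalized Ruelle--Perron--Frobenius theorem, the variational principle for the Gurevich pressure, cohomology to (sub) $g$-functions, and Rokhlin's formula for an induced map. Finally, it estimates iterates of the operator on cylinders.

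None of these steps occurs below. From Ornstein theory we quote the same results as \cite{Sar,Daon} (Facts \ref{iso} and \ref{FO}). Everything else that we quote is textbook material on entropy, ergodicity and Markov chains.

\subsection{Main idea and organization of the proof}
Cut a $\mu$-random sequence into paths of length $n$, and resample these as a Markov chain that remembers only the state at each cut. By \eqref{bowen}, each cut lowers the expected Birkhoff sum by at most $M$. Since $\mu$ is a maximizer, each cut raises the entropy by at most $M$. Hence, given the present state, the past carries at most $M$ units of information about the future.

Section \ref{reduction} reduces the theorem to mixing shifts, as in \cite{ASS,Sar}. Section \ref{gluing} proves the inequality behind the idea above, and deduces that $\mu$ is almost Markov. Section \ref{uniqueness} uses the same inequality to prove uniqueness, and then weak mixing. Section \ref{ornstein} combines the two properties.

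Several ingredients have precedents. Buzzi and Sarig compare $\mu$ with a process of independent first return loops to show that a certain partition has finite entropy (see \cite{BS} and \cite[Section 5]{Daon}). Lower bounds for partition sums over sets of positive measure go back to Bowen's uniqueness argument \cite{BowU}. Splicing typical orbits of two equilibrium measures at a variable place is the domain wall argument of statistical mechanics, used for compact systems by Pavlov \cite{Pav}. Deducing mixing properties from uniqueness on $X\times X$ is an idea of Ledrappier \cite{Led}. For the passage from information bounds to the weak Bernoulli property, compare the work of Volkonskii and Rozanov, Bradley, and Berbee \cite{Bra,BraS,Ber}. What we add is the conditional form of the comparison (Lemma \ref{glue}) and its localization to loops (Lemma \ref{loops}). These make the ideas work directly on a countable alphabet, where even $H(x_0)$ may be infinite.

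\section{Reduction to mixing shifts}\label{reduction}

We use the following standard properties of entropy (see e.g.\ \cite{Dow}).

\begin{fact}\label{entropy}
Let $T$ be an automorphism of a standard Borel space, and let $\nu$ be an invariant probability measure.
\begin{enumerate}
\item $h_\nu(T^n)=nh_\nu(T)$ for $n\geq1$.
\item Entropy is affine in $\nu$, and $h_\nu(T)$ is the average of the entropies of the ergodic components of $\nu$.
\item A $T\times T$-invariant measure with marginals $\nu,\nu'$ has entropy at most $h_\nu(T)+h_{\nu'}(T)$. Equality holds for $\nu\times\nu'$.
\item If $\alpha_m$ is an increasing sequence of finite partitions whose iterates together generate the $\sigma$-algebra, then $h_\nu(T,\alpha_m)\uparrow h_\nu(T)$.
\end{enumerate}
\end{fact}

\begin{fact}[Ornstein \cite{O1}]\label{iso}
Bernoulli schemes of equal entropy are isomorphic.
\end{fact}

\begin{definition}
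A pair $(X,f)$ is \emph{normalized} if $X$ is a topologically transitive CMS, $f$ is Borel, bounded above and satisfies \eqref{bowen}, and $P(f)=0$.
\end{definition}

For a normalized pair, an invariant $\mu$ is an equilibrium measure exactly when $h_\mu(T)=-\int f\,d\mu<\infty$.

Suppose $\nu$ is only $T^n$-invariant. Then $\bar\nu:=\frac1n\sum_{i=0}^{n-1}\nu\circ T^{-i}$ is $T$-invariant, $\int f_n\,d\nu=n\int f\,d\bar\nu$, and $h_\nu(T^n)=nh_{\bar\nu}(T)$ by Fact \ref{entropy}(1),(2). So, for a normalized pair,
\begin{equation}\label{power}
h_\nu(T^n)+\int f_n\,d\nu=n\Big(h_{\bar\nu}(T)+\int f\,d\bar\nu\Big)\leq0
\quad\text{if }\int f_n\,d\nu>-\infty.
\end{equation}

Sections \ref{gluing}--\ref{ornstein} prove the following case of the main theorem.

\begin{theorem}\label{reduced}
If $(X,f)$ is normalized and $X$ is topologically mixing, then every equilibrium measure of $f$ is Bernoulli.
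\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{reduced}]
We have $P(f)\leq h_\mu(T)+\sup f<\infty$, and $P(f)>-\infty$ because $X$ has a periodic orbit. Subtracting a constant from $f$, we may assume that $(X,f)$ is normalized.

Let $p$ be the period. The states split into cyclic classes $S_0,\dots,S_{p-1}$ (see \cite[Section 7.1]{Kit}). Every edge leads from a class to the next one mod $p$, and any two states of $S_0$ are joined by paths of length $kp$ for all large $k$. Put $X_0:=\{x:x_0\in S_0\}$ and $\mu_0:=\mu(\,\cdot\,|X_0)$. The sets $T^iX_0$, $0\leq i<p$, partition $X$, and $\bar\mu_0=\mu$.

Reading sequences in blocks of $p$ symbols identifies $(X_0,T^p)$ with a topologically mixing CMS. On this shift $f_p$ is bounded above and satisfies \eqref{bowen} with the same $M$. By \eqref{power}, it is normalized and $\mu_0$ is an equilibrium measure. By Theorem \ref{reduced}, $(X_0,\mu_0,T^p)$ is Bernoulli. Its entropy is $ph_\mu(T)$.

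Let $\sigma$ be a Bernoulli scheme of entropy $h_\mu(T)$. Fact \ref{iso} gives an isomorphism $\psi$ from $(X_0,\mu_0,T^p)$ to $\sigma^p$. Then
\[
T^ix\longmapsto(\sigma^i\psi(x),\,i)\qquad(x\in X_0,\ 0\leq i<p)
\]
is an isomorphism from $(X,\mu,T)$ to the product of $\sigma$ and the rotation of order $p$.
\end{proof}

\section{The gluing inequality with some consequences}\label{gluing}

Logarithms are natural. For random variables with countably many values, $H(A|B)\in[0,\infty]$ is the average over $b$ of the Shannon entropy of $A$ given $B=b$. It can be finite when $H(A)$ and $H(B)$ are not. We begin with a substitute for the Kolmogorov--Sinai formula that does not require $H(x_0)<\infty$.

\begin{lemma}\label{rate}
Let $(x_i)_{i\in\mathbb Z}$ be a stationary process with countably many values, and let $h$ be the entropy of its shift.
\begin{enumerate}
\item $h\leq\liminf_{n}\frac1nH(x_1^n|x_0)$.
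\item If the process is a Markov chain, then $h\geq H(x_0|x_{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the values $1,2,\dots$ and put $y_i:=\min(x_i,m)$. By Fact \ref{entropy}(4), the entropy $h_m$ of the process $(y_i)$ increases to $h$ as $m\to\infty$.

(1) Let $z:=\min(x_0,\ell)$. Treating the value $z=\ell$ separately, we get
\[
H(y_1^n)\leq H(z)+H(y_1^n|z)\leq\log\ell+H(x_1^n|x_0)+\Pr(x_0\geq\ell)\,n\log m.
\]
Divide by $n$. Let $n\to\infty$, then $\ell\to\infty$, then $m\to\infty$.

(2) By the Markov property,
\[
h_m=\lim_kH(y_0|y_{-k}^{-1})\geq\lim_kH(y_0|x_{-k}^{-1})=H(y_0|x_{-1}).
\]
The right side increases to $H(x_0|x_{-1})$ as $m\to\infty$.
\end{proof}

From now on $(X,f)$ is normalized. For a path $w$ of length $n$, put $F(w):=\inf_{[w]}f_n$. By \eqref{bowen} and the definition of $F$,
\begin{equation}\label{F}
f_n-M\leq F(w)\leq f_n\ \text{ on }[w],\qquad F(uv)\geq F(u)+F(v).
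\end{equation}

\begin{definition}
A probability distribution $q$ on the paths of length $n$ is \emph{balanced} if $w_0$ and $w_n$ have the same law under $q$, and $F$ is $q$-integrable. Its \emph{free energy} is
\[
\Phi(q):=H_q(w|w_0)+\sum_wq(w)F(w).
\]
\end{definition}

\begin{lemma}[Gluing inequality]\label{glue}
If $q$ is balanced, then $\Phi(q)\leq0$.
\end{lemma}

\begin{proof}
Consider the following Markov chain on paths of length $n$: after a path that ends at $a$, draw the next path from $q(\,\cdot\,|w_0=a)$. Since $w_0$ and $w_n$ have the same law, $q$ is stationary for this chain, and the conditional entropy of a path given its predecessor is $H_q(w|w_0)$.

Concatenating the paths of the two-sided stationary chain gives a $T^n$-invariant measure $\nu$ on $X$. The map $x\mapsto(x_{jn}^{(j+1)n})_{j\in\mathbb Z}$ is an isomorphism from $(X,\nu,T^n)$ to the chain. So $h_\nu(T^n)\geq H_q(w|w_0)$ by Lemma \ref{rate}(2). Also $\int f_n\,d\nu\geq\sum_wq(w)F(w)>-\infty$. Now apply \eqref{power}.
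\end{proof}

For an invariant measure $\mu$, let $\mu_n$ denote the law of the path $x_0^n$ ($n\geq 1$).

\begin{proposition}\label{excess}
Let $\mu$ be an equilibrium measure, and put
\[
c_k:=H_\mu(x_0|x_{-k}^{-1})-h_\mu(T)\qquad(k\geq1).
\]
Then $c_k\geq0$ and $\sum_kc_k\leq M$. Moreover, each $\mu_n$ is balanced and $\Phi(\mu_n)\geq-M$.
\end{proposition}

\begin{proof}
Write $h:=h_\mu(T)=-\int f\,d\mu$. By \eqref{F}, $\sum_w\mu_n(w)F(w)\geq-nh-M$. Together with invariance, this shows that $\mu_n$ is balanced. By the chain rule, $H(x_1^n|x_0)=nh+\sum_{k=1}^nc_k$. Lemma \ref{glue} therefore gives
\begin{equation}\label{sandwich}
\sum_{k=1}^nc_k-M\leq\Phi(\mu_n)\leq0.
\end{equation}
In particular the $c_k$ are finite. They are non-increasing, so their infimum is the limit of $\frac1n\sum_{k=1}^nc_k$. This limit is non-negative by Lemma \ref{rate}(1). Thus $c_k\geq0$, and both remaining assertions follow from \eqref{sandwich}.
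\end{proof}

Put $\eps_m:=\sum_{k\geq m}c_k$, so that $\eps_m\to0$. Write $I(A;C|B):=H(C|B)-H(C|A,B)$ for conditional mutual information.

\begin{corollary}[$\mu$ is almost Markov]\label{markov}
Let $B$ be a block of $m\geq1$ consecutive coordinates. Let $A$ be a finite collection of coordinates to its left, and $C$ a finite collection to its right. Then, under an equilibrium measure, $H(C|B)<\infty$ and $I(A;C|B)\leq\eps_m$.
\end{corollary}

\begin{proof}
Enlarging $A$ or $C$ cannot decrease either quantity. So we may assume that $A,B,C$ are adjacent blocks, of sizes $i,m,j$. By the chain rule, $H(C|B)=\sum_{k=m}^{m+j-1}(h_\mu(T)+c_k)<\infty$, and
\[
I(A;C|B)=\sum_{k=m}^{m+j-1}(c_k-c_{k+i})\leq\eps_m.\qedhere
\]
\end{proof}

\section{Uniqueness and weak mixing}\label{uniqueness}

\begin{theorem}\label{unique}
A normalized pair has at most one equilibrium measure, and such a measure is ergodic.
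\end{theorem}

For a set $W$ of paths, put $Z(W):=\sum_{w\in W}e^{F(w)}$. The gluing inequality bounds $Z$ from both sides on sets of loops. The reason for the lower bound is that removing loops from a balanced distribution leaves it balanced.

\begin{lemma}\label{loops}
Let $W$ be a set of loops of length $n$ at a state $a$.
\begin{enumerate}
\item $Z(W)\leq1$.
\item If $\mu$ is an equilibrium measure and $s:=\mu_n(W)>0$, then $Z(W)\geq e^{-(M+\log2)/s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $W$ is finite and non-empty. The distribution $q(w):=e^{F(w)}/Z(W)$ on $W$ is balanced, so $\log Z(W)=\Phi(q)\leq0$.

(2) Write $\mu_n=sq+(1-s)q'$, where $q$ and $q'$ are $\mu_n$ conditioned on $W$ and on its complement. (If $s=1$, omit $q'$.) Since $\mu_n$ is balanced and $q$ is carried by loops, both $q$ and $q'$ are balanced. Conditioning on whether $w\in W$ lowers $H(w|w_0)$ by at most $\log2$. By Proposition \ref{excess} and Lemma \ref{glue},
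\[
-M\leq\Phi(\mu_n)\leq\log2+s\Phi(q)+(1-s)\Phi(q')\leq\log2+s\Phi(q).
\]
Finally, $\Phi(q)=\sum_wq(w)\log\big(e^{F(w)}/q(w)\big)\leq\log Z(W)$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Fact \ref{entropy}(2), almost every ergodic component of an equilibrium measure is an equilibrium measure. So it is enough to rule out two distinct ergodic equilibrium measures $\mu$ and $\mu'$.

Suppose they exist. Choose
\begin{itemize}
\item a path $\gamma$ for which $\theta:=\mu[\gamma]$ and $\theta':=\mu'[\gamma]$ differ;
\item states $a,b$ with $\mu[a]>0$ and $\mu'[b]>0$;
\item a path $r$ from $a$ to $b$, and a path $r'$ from $b$ to $a$.
\end{itemize}
Let $N(w)$ be the number of occurrences of $\gamma$ in a path $w$. Fix $\eps>0$, and define
\begin{align*}
U_i&:=\{\text{loops $u$ at $a$}:|u|=i,\ |N(u)-i\theta|\leq\eps i\},\\
V_i&:=\{\text{loops $v$ at $b$}:|v|=i,\ |N(v)-i\theta'|\leq\eps i\}.
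\end{align*}
Given $n$, put $U:=\bigcup_{i=1}^nU_i$ and $V:=\bigcup_{i=1}^nV_i$. We will show that the loops $urvr'$, with $u\in U$ and $v\in V$, weigh more than Lemma \ref{loops}(1) allows.

\begin{claim}\label{heavy}
There is $\kappa>0$, independent of $\eps$, such that $Z(U)\geq\kappa n$ and $Z(V)\geq\kappa n$ for all large $n$.
\end{claim}

\begin{proof}
Let $\delta:=\frac13\min(\mu[a],\mu'[b])^2$. By the ergodic theorem, $N(x_0^i)/i\to\theta$ for $\mu$-a.e.\ $x$. Hence $\mu_i(U_i)=\mu([a]\cap T^{-i}[a])-o(1)$, and ergodicity gives
\[
\frac1n\sum_{i=1}^n\mu_i(U_i)\longrightarrow\mu[a]^2\geq3\delta.
\]
So, for large $n$, at least $\delta n$ indices $i\leq n$ satisfy $\mu_i(U_i)\geq\delta$. Lemma \ref{loops}(2) gives $Z(U)\geq\kappa n$ with $\kappa:=\delta e^{-(M+\log2)/\delta}$. The same argument applies to $\mu'$ and $V$.
\end{proof}

\begin{claim}\label{few}
There is a constant $L$, independent of $n$ and $\eps$, such that the map $(u,v)\mapsto urvr'$ on $U\times V$ is at most $K_n$-to-one, where
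\[
K_n:=1+\frac{4\eps n+2L}{|\theta-\theta'|}.
\]
\end{claim}

\begin{proof}
If $w=urvr'$, then $N(w)$ differs from $N(u)+N(v)$ by at most $L:=N(r)+N(r')+3|\gamma|$. Hence
\[
\big|N(w)-|u|\theta-|v|\theta'\big|\leq2\eps n+L.
\]
The loop $w$ determines $N(w)$ and $|u|+|v|$. So it confines $|u|(\theta-\theta')$ to an interval of length $4\eps n+2L$, which leaves at most $K_n$ values of $|u|$. Together, $w$ and $|u|$ determine $(u,v)$.
\end{proof}

The paths $urvr'$ are loops at $a$, and they have fewer than $2n$ different lengths. By Lemma \ref{loops}(1), the set $W$ of all these loops has $Z(W)\leq2n$. The two claims and \eqref{F} give, for large $n$,
\[
e^{F(r)+F(r')}\kappa^2n^2\leq\sum_{u\in U,\,v\in V}e^{F(urvr')}\leq K_nZ(W)\leq2nK_n.
\]
Dividing by $n^2$ and letting $n\to\infty$, we obtain $e^{F(r)+F(r')}\kappa^2\leq8\eps/|\theta-\theta'|$. This is false for small $\eps$.
\end{proof}

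\begin{corollary}\label{weakmixing}
If $(X,f)$ is normalized and $X$ is topologically mixing, then an equilibrium measure $\mu$ is weakly mixing.
\end{corollary}

\begin{proof}
Since $X$ is mixing, $X\times X$ is a topologically transitive CMS with states $S\times S$. The potential $g(x,y):=f(x)+f(y)$ is bounded above and satisfies \eqref{bowen} with constant $2M$.

Let $\lambda$ be an invariant measure on $X\times X$ with $\int g\,d\lambda>-\infty$. As $f$ is bounded above, it is integrable for both marginals of $\lambda$. Fact \ref{entropy}(3) then gives $h_\lambda(T\times T)+\int g\,d\lambda\leq0$, with equality for $\lambda=\mu\times\mu$. So $(X\times X,g)$ is normalized and $\mu\times\mu$ is an equilibrium measure. By Theorem \ref{unique}, $\mu\times\mu$ is ergodic, which is equivalent to weak mixing of $\mu$.
\end{proof}

\section{Ornstein theory}\label{ornstein}

For a partition $\alpha$, write $\alpha_i^j:=\bigvee_{t=i}^jT^{-t}\alpha$.

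\begin{definition}
A finite partition $\alpha$ is \emph{weak Bernoulli} if for every $\eps>0$ there is $k>1$ such that, for all $n\geq 1$,
\begin{equation}\label{WB}
\sum_{E\in\alpha_{-n}^0}\ \sum_{E'\in\alpha_k^{k+n}}|\mu(E\cap E')-\mu(E)\mu(E')|<\eps.
\end{equation}
\end{definition}

\begin{fact}[Friedman--Ornstein \cite{FO}, Ornstein \cite{O2}]\label{FO}
Let $T$ be an automorphism of a standard probability space, with finite entropy. Suppose there is an increasing sequence of finite weak Bernoulli partitions whose iterates together generate the $\sigma$-algebra. Then $T$ is Bernoulli.
\end{fact}

\begin{fact}[Pinsker's inequality, see \cite{CT}]
Probability distributions $\pi,\pi'$ on a countable set satisfy $\|\pi-\pi'\|_1^2\leq2\sum\pi\log(\pi/\pi')$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{reduced}]
We prove \eqref{WB} for the countable partition $\alpha=\{[a]:a\in S\}$. By the triangle inequality, the sum in \eqref{WB} does not increase when either partition is coarsened. So it suffices to treat large $n$. For the same reason, every finite coarsening of $\alpha$ is then weak Bernoulli, and Fact \ref{FO} gives the theorem.

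Given $\eps>0$, fix $m$ with $2\sqrt{\eps_m}<\eps/2$. For $k\geq1$ and $n\geq m$, split the two windows into four blocks:
\[
A:=x_{-n}^{-m},\qquad B:=x_{-m+1}^{0},\qquad C:=x_k^{k+m-1},\qquad D:=x_{k+m}^{k+n}.
\]
Let $\pi(a,b,c,d)$ be their joint law under $\mu$. We use the same letter for its marginal and conditional laws. Define two more probability distributions:
\begin{align*}
\pi'(a,b,c,d)&:=\pi(a|b)\,\pi(b,c)\,\pi(d|c),\\
\pi''(a,b,c,d)&:=\pi(a|b)\,\pi(b)\pi(c)\,\pi(d|c)=\pi(a,b)\,\pi(c,d).
\end{align*}
The sum in \eqref{WB} is $\|\pi-\pi''\|_1$.

First we compare $\pi$ with $\pi'$. On the support of $\pi$,
\[
\frac{\pi(a,b,c,d)}{\pi'(a,b,c,d)}=\frac{\pi(c|a,b)}{\pi(c|b)}\cdot\frac{\pi(d|a,b,c)}{\pi(d|c)}.
\]
So, by Corollary \ref{markov},
\[
\sum\pi\log(\pi/\pi')=I(A;C|B)+I\big((A,B);D\,|\,C\big)\leq2\eps_m.
\]
Pinsker's inequality gives $\|\pi-\pi'\|_1\leq2\sqrt{\eps_m}<\eps/2$, for all $k$ and $n$.

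Next we compare $\pi'$ with $\pi''$. Summing over $a$ and $d$,
\[
\|\pi'-\pi''\|_1=\sum_{b,c}|\pi(b,c)-\pi(b)\pi(c)|=2\sum_{b,c}\big(\pi(b)\pi(c)-\pi(b,c)\big)^+=:\Delta_k.
\]
This number does not depend on $n$. By Corollary \ref{weakmixing}, each term of the last sum tends to $0$ in Ces\`aro mean as $k\to\infty$. The terms are bounded by $\pi(b)\pi(c)$, which is summable and independent of $k$. By dominated convergence, $\frac1K\sum_{k=1}^K\Delta_k\to0$.

Hence some $k>1$ has $\Delta_k<\eps/2$. For this $k$ we have $\|\pi-\pi''\|_1<\eps$ for every $n\geq m$, which is \eqref{WB}.
\end{proof}

\begin{thebibliography}{Bow74b}

\bibitem[ASS72]{ASS} R. L. Adler, P. Shields and M. Smorodinsky, \emph{Irreducible Markov shifts}, Ann. Math. Statist. \textbf{43} (1972), 1027--1029.

\bibitem[Aus26]{Aus} T. Austin, \emph{Bernoullicity of unique equilibrium measures and differentiability of the pressure}, preprint (2026), arXiv:2611.37709.

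\bibitem[Ber86]{Ber} H. Berbee, \emph{Periodicity and absolute regularity}, Israel J. Math. \textbf{55} (1986), 289--304.

\bibitem[Bow74a]{BowB} R. Bowen, \emph{Bernoulli equilibrium states for Axiom A diffeomorphisms}, Math. Systems Theory \textbf{8} (1974/75), 289--294.

\bibitem[Bow74b]{BowU} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974/75), 193--202.

\bibitem[Bra80]{Bra} R. C. Bradley, \emph{On the strong mixing and weak Bernoulli conditions}, Z. Wahrsch. Verw. Gebiete \textbf{51} (1980), 49--54.

\bibitem[Bra05]{BraS} R. C. Bradley, \emph{Basic properties of strong mixing conditions. A survey and some open questions}, Probab. Surv. \textbf{2} (2005), 107--144.

\bibitem[BS03]{BS} J. Buzzi and O. Sarig, \emph{Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1383--1400.

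\bibitem[CT06]{CT} T. M. Cover and J. A. Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.

\bibitem[Dao13]{Daon} Y. Daon, \emph{Bernoullicity of equilibrium measures on countable Markov shifts}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 4003--4015. Numbering refers to arXiv:1206.4160.

\bibitem[Dow11]{Dow} T. Downarowicz, \emph{Entropy in dynamical systems}, Cambridge University Press, 2011.

\bibitem[FO70]{FO} N. A. Friedman and D. S. Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Adv. Math. \textbf{5} (1970), 365--394.

\bibitem[Kit98]{Kit} B. P. Kitchens, \emph{Symbolic dynamics: one-sided, two-sided and countable state Markov shifts}, Springer, 1998.

\bibitem[Led77]{Led} F. Ledrappier, \emph{Mesures d'\'equilibre d'entropie compl\`etement positive}, Ast\'erisque \textbf{50} (1977), 251--272.

\bibitem[Orn70a]{O1} D. S. Ornstein, \emph{Bernoulli shifts with the same entropy are isomorphic}, Adv. Math. \textbf{4} (1970), 337--352.

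\bibitem[Orn70b]{O2} D. S. Ornstein, \emph{Two Bernoulli shifts with infinite entropy are isomorphic}, Adv. Math. \textbf{5} (1970), 339--348.

\bibitem[Pav17]{Pav} R. Pavlov, \emph{On non-uniform specification and uniqueness of the equilibrium state in expansive systems}, arXiv:1702.02870.

\bibitem[Sar11]{Sar} O. M. Sarig, \emph{Bernoulli equilibrium states for surface diffeomorphisms}, J. Mod. Dyn. \textbf{5} (2011), 593--608.

\bibitem[Wal05]{Wal} P. Walters, \emph{Regularity conditions and Bernoulli properties of equilibrium states and $g$-measures}, J. London Math. Soc. (2) \textbf{71} (2005), 379--396.

\end{thebibliography}
\end{document}
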